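\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Almost periodicity of the classical error terms]{Necessary and sufficient conditions for the almost periodicity of the classical error terms of prime number theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi(y)$ have a truncated explicit formula with exponents $\lambda_n$ and coefficients $r_n$. Akbary, Ng, and Shahabi gave conditions on $\lambda_n$ and $|r_n|$ under which $\phi$ is $B^2$-almost periodic and has a limiting distribution, and they asked for the weakest such conditions. We give a condition which is necessary and sufficient if the arguments of the $r_n$ are unrestricted. We then prove that if the Laplace transform of $\phi$ behaves like the reciprocal of an $L$-function, then $\phi$ is $B^2$-almost periodic if and only if $\sum|r_n|^2<\infty$, with no hypothesis on the spacing of the exponents. In particular, the weak Mertens conjecture is equivalent to the Riemann hypothesis together with the convergence of $\sum_\rho|\rho\zeta'(\rho)|^{-2}$, and it implies that $e^{-y/2}M(e^y)$ has a limiting distribution. Analogous equivalences are obtained for weighted sums of the M\"obius and Liouville functions, for the M\"obius function in arithmetic progressions, and for the $k$-free numbers.
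\end{abstract}

\maketitle

\section{Introduction}

Many error terms of prime number theory, when normalized and viewed on a logarithmic scale, have a limiting distribution. On the Riemann hypothesis (RH), Wintner \cite{Wi} established this for $e^{-y/2}(\psi(e^y)-e^y)$. Rubinstein and Sarnak \cite{RS} treated primes in arithmetic progressions on the generalized Riemann hypothesis. The function $M(x)=\sum_{n\le x}\mu(n)$ is harder, since its explicit formula involves the numbers $1/\zeta'(\rho)$. Ng \cite{N1} obtained a limiting distribution for $e^{-y/2}M(e^y)$ from RH and the conjecture that
\[
J_{-1}(T)=\sum_{0<\Im\rho\le T}|\zeta'(\rho)|^{-2}
\]
is $O(T)$. Here $\rho$ denotes a non-trivial zero of $\zeta(s)$.

\begin{definition}
A function $\phi:[0,\infty)\to\R^\ell$ has the \emph{limiting distribution} $\nu$ if $\nu$ is a probability measure and $\frac1Y\int_0^Yf(\phi(y))\,dy\to\int f\,d\nu$ as $Y\to\infty$, for each bounded continuous $f$. For $p\ge1$ put
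\[
\|\phi\|_{B^p}^p=\limsup_{Y\to\infty}\frac1Y\int_0^Y|\phi(y)|^p\,dy .
\]
We call $\phi$ \emph{$B^p$-almost periodic} if each component can be approximated arbitrarily well in this seminorm by trigonometric polynomials. We identify $\mathbb C$ with $\R^2$.
\end{definition}

Every $B^p$-almost periodic function has a limiting distribution \cite[Theorem 2.9]{ANS}. Akbary, Ng, and Shahabi \cite{ANS} used this fact to unify the results above. Let $(\lambda_n)$ be positive, non-decreasing and unbounded, let $r_n\in\mathbb C$ and $c\in\R$, and let $\phi$ be a real, locally square-integrable function. Write
\begin{equation}\label{explicit}
\phi(y)=c+\Re\Big(\sum_{\lambda_n\le X}r_ne^{i\lambda_ny}\Big)+\E(y,X),
\end{equation}
and suppose that for some $y_0\ge 0$
\begin{equation}\label{errorANS}
\lim_{Y\to\infty}\frac1Y\int_{y_0}^Y|\E(y,e^Y)|^2\,dy=0 .
\end{equation}
Their main result \cite[Theorem 1.2]{ANS} is that $\phi$ is $B^2$-almost periodic if
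\begin{equation}\label{ANScond}
\sum_{S<\lambda_n\le T}|r_n|\ll\frac{(T-S)^\alpha(\log T)^\gamma}{S^\beta}
\end{equation}
holds either for $T=S+1$ with $\beta>1/2$, or for all intervals $(S,T]$ with $0<\beta\le\min(1,\alpha)$ and $\alpha^2+\alpha/2<\beta^2+\beta$. They deduced that it is enough to have
\begin{equation}\label{count}
\#\{n: T<\lambda_n\le T+1\}\ll\log T
\end{equation}
and $\sum_{\lambda_n\le T}\lambda_n^2|r_n|^2\ll T^\theta$ with $\theta<3-\sqrt3$. Using an idea of Meng \cite{Me}, Ng \cite[Theorem 1.17]{N2} has extended this range to $\theta<2$. For $M(x)$ the resulting hypotheses are RH and $J_{-1}(T)\ll T^{2-\ep}$.

The problem of finding the weakest conditions is raised in \cite{ANS}. We solve it in two forms. The first concerns conditions which, like all those above, involve only the exponents and upper bounds for the coefficients. In place of \eqref{errorANS} we need only the weaker assumption
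\begin{equation}\label{error}
\frac1Y\int_{Y/2}^Y|\E(y,e^Y)|^2\,dy\to0\quad\text{as $Y\to\infty$ through powers of $2$.}
\end{equation}

\begin{theorem}\label{sizes}
Fix the exponents $(\lambda_n)$ and a non-negative sequence $(a_n)$, and set
\[
\Delta(T,Y)=\sum_{\substack{T<\lambda_m,\lambda_n\le e^Y\\|\lambda_m-\lambda_n|\le1/Y}}a_ma_n .
\]
The following are equivalent.\\
(a) $\lim_{T\to\infty}\limsup_{Y\to\infty}\Delta(T,Y)=0$.\\
(b) Every $\phi$ satisfying \eqref{explicit} and \eqref{error} with $|r_n|\le a_n$ is $B^2$-almost periodic.\\
(c) Every $\phi$ satisfying \eqref{explicit} and \eqref{error} with $|r_n|\le a_n$ has a limiting distribution.
\end{theorem}

Here are some convenient special cases.

\begin{cor}\label{criteria}
Let $\phi$ satisfy \eqref{explicit} and \eqref{error}. Then $\phi$ is $B^2$-almost periodic, and has a limiting distribution, under any one of the following conditions:\\
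(a) $\sum_{\lambda_n>e}|r_n|^2\,\#\{m:|\lambda_m-\lambda_n|\le1/\log\lambda_n\}<\infty$.\\
(b) $\sum_{k\ge1}\big(\sum_{k<\lambda_n\le k+1}|r_n|\big)^2<\infty$.\\
(c) \eqref{count} holds and $\sum_n|r_n|^2\log\lambda_n<\infty$.
\end{cor}

Condition (b) is due to Wiener \cite{Wiener}, who used it to construct Stepanov almost periodic functions; see also \cite{To} and \cite{CW}. It contains both cases of \cite[Theorem 1.2]{ANS}, and in the second case it requires only $\alpha<2\beta$. Indeed, \eqref{ANScond} bounds the contribution of $S\le k<2S$ by $O(S^{\alpha-2\beta}(\log S)^{2\gamma})$. Condition (c) contains the range $\theta<2$, and we shall see that its logarithm cannot be replaced by anything smaller.

By Bessel's inequality, the Fourier coefficients of a $B^2$-almost periodic function are square summable. Theorem \ref{sizes} shows that one cannot in general reach this necessary condition while ignoring the arguments of the coefficients. Our second theorem reaches it for a class which includes $e^{-y/2}M(e^y)$. Throughout we write $w=\sigma+it$.

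\begin{definition}\label{recip}
Let $\phi:[0,\infty)\to\mathbb C$ be measurable, and suppose that $F(w)=\int_0^\infty\phi(y)e^{-wy}\,dy$ converges absolutely in some half-plane. We say that $\phi$ is of \emph{reciprocal type} if there are $\delta>0$ and $1/2<\beta\le1$ with the following properties.\\
(i) $F$ continues meromorphically to $\sigma\ge-\delta$, and all its poles there lie on $\sigma=0$.\\
(ii) For every $\ep>0$ we have $F(w)\ll_\ep(1+|w|)^{-\beta}$ when $\sigma\ge-\delta$ and $|\sigma|\ge\ep$.\\
(iii) There are constants $B,t_0>0$ and a rational function $R$, vanishing at infinity, such that $|F(w)+R(w)|\ge|t|^{-B}$ when $|\sigma|\le\delta$ and $|t|\ge t_0$.

We let $\Lambda$ be the set of real $\lambda$ for which $i\lambda$ is a pole of $F$. If this pole is simple, then $r(\lambda)$ denotes its residue. If it is multiple, we put $|r(\lambda)|=\infty$.
\end{definition}

The function $R$ allows for the subtraction of main terms. No truncated explicit formula is assumed.

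\begin{theorem}\label{main}
Let $\phi$ be of reciprocal type. Then
\begin{equation}\label{parseval}
\lim_{Y\to\infty}\frac1Y\int_0^Y|\phi(y)|^2\,dy=\sum_{\lambda\in\Lambda}|r(\lambda)|^2,
\end{equation}
whether the sum is finite or infinite. The function $\phi$ is $B^2$-almost periodic if and only if the sum is finite. In that case $\sum_{|\lambda|\le T}r(\lambda)e^{i\lambda y}$ tends to $\phi$ in the $B^2$-seminorm, and $\phi$ has a limiting distribution.
\end{theorem}

Our principal application concerns the weak Mertens conjecture
\begin{equation}\label{WMC}
\int_1^X\Big(\frac{M(x)}{x}\Big)^2dx\ll\log X .
\end{equation}
It is classical \cite[\S\S14.28--14.29]{T} that \eqref{WMC} implies RH, the simplicity of the zeros, and the convergence of $\sum_\rho|\rho\zeta'(\rho)|^{-2}$. In the other direction, \eqref{WMC} has been deduced from RH and the bounds for $J_{-1}(T)$ quoted above (see \cite[Theorem 3]{N1} and \cite[Corollary 1.15]{ANS}). These bounds save a power of $T$ over the estimate $J_{-1}(T)=o(T^2)$, which is what the convergence of the series gives (see \cite[\S1.2]{BFM}). We close this gap. In all sums over zeros, a multiple zero contributes $+\infty$.

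\begin{cor}\label{mertens}
Unconditionally,
\begin{equation}\label{limit}
\lim_{X\to\infty}\frac1{\log X}\int_1^X\Big(\frac{M(x)}{x}\Big)^2dx=
\begin{cases}\sum_\rho|\rho\zeta'(\rho)|^{-2}&\text{if RH is true,}\\ \infty&\text{if RH is false.}\end{cases}
\end{equation}
The following are equivalent, and they imply that $e^{-y/2}M(e^y)$ has a limiting distribution.\\
(a) The weak Mertens conjecture is true.\\
(b) RH is true and $\sum_\rho|\rho\zeta'(\rho)|^{-2}<\infty$.\\
(c) $e^{-y/2}M(e^y)$ is $B^2$-almost periodic.\\
If the distinct positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\mathbb Q$, then they are also equivalent to\\
(d) $\int_1^X|M(x)|x^{-3/2}\,dx\ll\log X$.
\end{cor}

We turn to other error terms. Let $0\le\alpha\le1$, $q\ge2$, and $k\ge2$. Put $m_\alpha=0$ for $\alpha\le1/2$ and $m_\alpha=1/\zeta(\alpha)$ for $\alpha>1/2$. Let $l_\alpha(y)$ equal $0$, $y/(2\zeta(1/2))$, or $\zeta(2\alpha)/\zeta(\alpha)$ according as $\alpha<1/2$, $\alpha=1/2$, or $\alpha>1/2$. Here $1/\zeta(1)=0$. Let $M(x;q,a)$ be the sum of $\mu(n)$ over $n\le x$ with $n\equiv a\pmod q$, and let $Q_k(x)$ count the $k$-free integers up to $x$. Define
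\begin{align*}
E_1(y)&=e^{(\alpha-1/2)y}\Big(\sum_{n\le e^y}\frac{\mu(n)}{n^\alpha}-m_\alpha\Big),&
E_2(y)&=e^{(\alpha-1/2)y}\Big(\sum_{n\le e^y}\frac{(-1)^{\Omega(n)}}{n^\alpha}-l_\alpha(y)\Big),\\
\vec E_3(y)&=e^{-y/2}\big(M(e^y;q,a)\big)_{a\in(\mathbb Z/q\mathbb Z)^\times},&
E_4(y)&=e^{-y/(2k)}\Big(Q_k(e^y)-\frac{e^y}{\zeta(k)}\Big).
\end{align*}

\begin{cor}\label{others}
Each of these functions is $B^2$-almost periodic if and only if its $B^2$-seminorm is finite, and it then has a limiting distribution. This happens\\
(i) for $E_1$, if and only if RH is true and $\sum_\rho|\rho\zeta'(\rho)|^{-2}<\infty$;\\
(ii) for $E_2$, if and only if RH is true and $\sum_\rho|\zeta(2\rho)|^2|\rho\zeta'(\rho)|^{-2}<\infty$;\\
(iii) for $\vec E_3$, if and only if for every $\chi$ modulo $q$ the function $L(s,\chi)$ has no zeros in $\Re s>1/2$ and $\sum|\rho_\chi L'(\rho_\chi,\chi)|^{-2}<\infty$, the sum being over its zeros on the critical line;\\
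(iv) for $E_4$, if and only if RH is true and $\sum_\rho|\zeta(\rho/k)|^2|\rho\zeta'(\rho)|^{-2}<\infty$.
\end{cor}

Limiting distributions for these functions were obtained, under power bounds for negative moments, in \cite[Corollary 1.6]{ANS}, \cite{Hu}, and \cite{Me}. Our last result marks the limits of the two theorems.

\begin{prop}\label{examples}
(a) Let $\omega(x)\ge1$ and $\omega(x)=o(\log x)$. There is a function with no limiting distribution which satisfies \eqref{explicit}, \eqref{errorANS}, and \eqref{count}, with distinct exponents and $\sum|r_n|^2\omega(\lambda_n)<\infty$. It also satisfies (i) and (ii) of Definition \ref{recip}.\\
(b) There is a real function of reciprocal type which is $B^1$-almost periodic, and so has a limiting distribution, although $\sum|r(\lambda)|^2=\infty$.
\end{prop}

Thus the weight in Corollary \ref{criteria}(c) is best possible even under \eqref{errorANS}, and condition (iii) of Definition \ref{recip} cannot be omitted. We have not decided whether the mere existence of a limiting distribution for $e^{-y/2}M(e^y)$ implies \eqref{WMC}. Part (b) shows that the corresponding statement is false for general functions of reciprocal type.

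Section 2 contains the analytic work behind Theorem \ref{main}. Theorems \ref{sizes} and \ref{main} and Corollary \ref{criteria} are proved in Section 3, Corollaries \ref{mertens} and \ref{others} in Section 4, and Proposition \ref{examples} in Section 5. Implied constants may depend on the function under consideration, and $\int_{(a)}$ denotes an integral upwards along $\sigma=a$.

\section{Functions of reciprocal type and their Laplace transforms}

In this section $\phi$ is of reciprocal type. By (i) and (ii), $F$ lies in the Hardy space $H^2$ of each half-plane $\sigma>\ep>0$. The Paley--Wiener theorem and the uniqueness of the Laplace transform therefore give
\begin{equation}\label{L2}
\int_0^\infty|\phi(y)|^2e^{-2\sigma y}\,dy<\infty\qquad(\sigma>0).
\end{equation}
In particular, the integral defining $F$ converges absolutely for $\sigma>0$.

We first remove finitely many zeros and poles. Increase $t_0$ so that the poles of $R$ have $|t|<t_0$. Let $p_1,\dots,p_a$ be the poles and $z_1,\dots,z_b$ the zeros of $F+R$ in $|\sigma|\le\delta$, $|t|\le t_0$, listed with multiplicity. Put
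\begin{equation}\label{DG}
\Theta(w)=(w+2\delta)^{b-a}\frac{\prod_j(w-p_j)}{\prod_j(w-z_j)},\qquad D=\Theta\cdot(F+R),\qquad G=\frac1D .
\end{equation}
Note that $\Theta(\infty)=1$. In the strip $|\sigma|\le\delta$ the function $G$ is holomorphic, and
\begin{equation}\label{Gbounds}
G(w)\ll(3+|t|)^B\quad(|\sigma|\le\delta),\qquad D(w)\ll_\ep(3+|t|)^{-\beta}\quad(\ep\le|\sigma|\le\delta).
\end{equation}
Its zeros in the strip are the points $i\lambda$ with $\lambda\in\Lambda_0=\{\lambda\in\Lambda:|\lambda|>t_0\}$. If $i\lambda$ is a simple zero, then $D$ has there the residue $d_\lambda=\Theta(i\lambda)r(\lambda)\ll|r(\lambda)|$. We set $\eta=\delta/17$.

The next lemma exploits the fact that every factor of $G$ coming from a zero grows as we leave the imaginary axis. The comparison of $\zeta'(\rho)$ with $\zeta(\rho+u)$ through the zeros is familiar; see \cite[Lemma 2.1]{BFM}, where it is credited to Kirila.

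\begin{lemma}\label{local}
There is a constant $C$ with the following properties.\\
(i) If $i\lambda$ is a simple zero of $G$ and $0<u\le2\eta$, then $u|D(u+i\lambda)|\le|d_\lambda|(3+|\lambda|)^{Cu}$.\\
(ii) Every interval of length $1$ contains a $\tau$ such that $D(u+i\tau)\ll\exp(C\log^2(3+|\tau|))$ for $|u|\le\eta$.
\end{lemma}

\begin{proof}
We use Landau's lemma \cite[\S3.9, Lemma $\alpha$]{T}. It states that if $f$ is holomorphic with $|f(w)/f(w_0)|<e^A$ in $|w-w_0|\le r$, where $A>1$, then
\[
\frac{f'}{f}(w)=\sum_z\frac1{w-z}+O(A/r)\qquad(|w-w_0|\le r/4),
\]
the sum being over the zeros $z$ with $|z-w_0|\le r/2$. Take $f=G$, $w_0=\eta+i\tau$, and $r=16\eta$. By \eqref{Gbounds} we may take $A\ll\log(3+|\tau|)$. Hence, for $-3\eta\le u\le5\eta$,
\begin{equation}\label{landau}
\frac{G'}{G}(u+i\tau)=\sum_{|i\lambda'-w_0|\le8\eta}\frac1{u+i(\tau-\lambda')}+O(\log(3+|\tau|)),
\end{equation}
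where $i\lambda'$ runs over the zeros of $G$ with multiplicity. By Jensen's formula the sum has $O(\log(3+|\tau|))$ terms.

For (i), take $\tau=\lambda$ and $u>0$. The term $\lambda'=\lambda$ is $1/u$, and all the other terms have positive real part. Therefore
\[
\frac{d}{du}\log\frac{|G(u+i\lambda)|}{u}\ge-C\log(3+|\lambda|).
\]
Since $|G(u+i\lambda)|/u\to1/|d_\lambda|$ as $u\to0^+$, integration gives (i).

For (ii), the bound for the number of zeros lets us choose $\tau$ at distance $\gg1/\log(3+|\tau|)$ from $\Lambda_0$. Then \eqref{landau} is $O(\log^2(3+|\tau|))$, and we integrate it starting from $u=\eta$, where $D\ll1$.
\end{proof}

We come to the main estimate. In the usual treatment the mean square is expanded as a double sum over the exponents. We evaluate it instead as a single sum of residues, each of which is controlled by Lemma \ref{local}(i).

\begin{prop}\label{key}
If $\sum_{\lambda\in\Lambda}|r(\lambda)|^2<\infty$, then
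\[
\lim_{T\to\infty}\ \sup_{0<\sigma\le\eta}\ \sigma\int_{|t|>T}|F(\sigma+it)|^2\,dt=0 .
\]
\end{prop}

\begin{proof}
All the zeros of $G$ are simple, and $\sum|d_\lambda|^2<\infty$. For $k\in\mathbb Z$ and $0<\sigma\le\eta$ put $K=3+|k|$ and
\[
D_k(w)=D(w)e^{(w-ik)^2},\qquad I_k(\sigma)=\int_\R|D_k(\sigma+it)|^2\,dt,
\]
\[
b_k=\sum_{\lambda\in\Lambda_0}|d_\lambda|^2e^{-(\lambda-k)^2}+K^{-\beta-1/2}.
\]
Since $\beta>1/2$, we have $\sum_kb_k<\infty$. We shall prove that, uniformly in $k$ and $\sigma$,
\begin{equation}\label{claim}
\sigma I_k(\sigma)\ll b_k\qquad(0<\sigma\le\eta).
\end{equation}
This suffices. Indeed, $\int_k^{k+1}|D(\sigma+it)|^2dt\le e^2I_k(\sigma)$, and for large $|t|$ we have $|F|\le2|D|+O(1/|t|)$ by \eqref{DG}.

Fix $k$ and $\sigma$, and consider the meromorphic function
\[
z\mapsto D_k(z)\,\overline{D_k(2\sigma-\bar z)} .
\]
On the line $\Re z=\sigma$ it equals $|D_k(z)|^2$. For $-\eta\le\Re z\le\sigma$ we have $\sigma\le\Re(2\sigma-\bar z)\le3\eta$, so the second factor is holomorphic in this strip. Move the line of integration to $\Re z=-\eta$. On the horizontal segments supplied by Lemma \ref{local}(ii), the Gaussian factors make the integrand tend to zero. We obtain
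\[
I_k(\sigma)=2\pi\sum_{\lambda\in\Lambda_0}d_\lambda e^{-(\lambda-k)^2}\,\overline{D_k(2\sigma+i\lambda)}+\int_\R D_k(-\eta+it)\,\overline{D_k(2\sigma+\eta+it)}\,dt .
\]
The last integral is $O(K^{-2\beta})$ by \eqref{Gbounds}. Lemma \ref{local}(i) with $u=2\sigma$ now yields
\begin{equation}\label{residuebound}
\sigma I_k(\sigma)\ll\sum_{\lambda\in\Lambda_0}|d_\lambda|^2(3+|\lambda|)^{2C\sigma}e^{-2(\lambda-k)^2}+K^{-2\beta}.
\end{equation}
Let $\sigma_k=\eta/\log K$, which is less than $\eta$. We have $3+|\lambda|\le K(1+|\lambda-k|)$. So for $\sigma\le\sigma_k$,
\[
(3+|\lambda|)^{2C\sigma}\le e^{2C\eta}(1+|\lambda-k|)^{2C\eta}\ll e^{(\lambda-k)^2},
\]
and \eqref{claim} follows from \eqref{residuebound} in this range.

For $\sigma_k<\sigma\le\eta$ we use convexity. By Cauchy's theorem and \eqref{Gbounds}, the function $f_k(y)=\frac1{2\pi i}\int_{(\sigma)}D_k(w)e^{wy}dw$ does not depend on $\sigma\in(0,\eta]$. By Plancherel's theorem,
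\[
I_k(\sigma)=2\pi\int_\R|f_k(y)|^2e^{-2\sigma y}\,dy .
\]
H\"older's inequality shows that $\log I_k$ is convex. Write $\sigma=v\sigma_k$ with $1<v\le\log K$. Then $\sigma=(1-\theta)\sigma_k+\theta\eta$, where
\[
\theta=\frac{v-1}{\log K-1}\ge\frac{v-1}{\log K}.
\]
We have just shown that $I_k(\sigma_k)\ll b_k/\sigma_k$. From \eqref{Gbounds} we get $I_k(\eta)\ll K^{-2\beta}\ll K^{1/2-\beta}b_k/\sigma_k$. Consequently
\[
\sigma I_k(\sigma)\le v\sigma_kI_k(\sigma_k)^{1-\theta}I_k(\eta)^\theta\ll vb_kK^{-\theta(\beta-1/2)}\le vb_ke^{-(v-1)(\beta-1/2)}\ll b_k .
\]
This proves \eqref{claim}.
\end{proof}

The lower bound in \eqref{parseval} must be proved for every large $Y$. For this we convolve $\phi$ with a kernel which cancels all the poles but one. A device of this kind was used by Pintz \cite{P} to bound the mean value of $|M(x)|$ from below.

\begin{prop}\label{lower}
We have $\sum_{\lambda\in\Lambda}|r(\lambda)|^2\le\liminf_{Y\to\infty}\frac1Y\int_0^Y|\phi(y)|^2dy$.
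\end{prop}

\begin{proof}
Suppose that $\frac1Y\int_0^Y|\phi|^2\le A$ for all $Y$ in an unbounded set $\mathcal Y$, and fix $\lambda\in\Lambda$. In the strip $|\sigma|\le\delta$ the function $FG=1/\Theta-RG$ has finitely many poles and polynomial growth. Choose a polynomial $p\ne0$ such that $pFG$ is holomorphic there, and let $m\ge0$ be the order of vanishing of $pG$ at $i\lambda$. Define
\[
W(w)=c_0\,p(w)G(w)e^{w^2}(w-i\lambda)^{-m},
\]
where $c_0$ is chosen so that $W(i\lambda)=1$. Then $W$ is holomorphic in the strip, the only pole of $WF$ is $i\lambda$, and both functions are $O(e^{-t^2/2})$ for large $|t|$.

Let $h(y)=\frac1{2\pi i}\int_{(0)}W(w)e^{wy}dw$. Moving the line to $\sigma=\pm\delta$ gives $h(y)\ll e^{-\delta|y|}$, and Fourier inversion gives $\int_\R h(y)e^{-i\lambda y}dy=1$. By \eqref{L2}, Fubini's theorem, and the residue theorem,
\[
\int_0^\infty\phi(u)h(y-u)\,du=\frac1{2\pi i}\int_{(\delta/2)}W(w)F(w)e^{wy}\,dw=\Pi(y)e^{i\lambda y}+O(e^{-\delta y})\qquad(y\ge0).
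\]
Here $\Pi$ is a polynomial whose degree is one less than the order of the pole, and $\Pi=r(\lambda)$ if the pole is simple.

Let $Y\in\mathcal Y$, $0<\ep<1$, and $Z=(1-\ep)Y$. Multiply by $e^{-i\lambda y}$ and integrate over $0\le y\le Z$. For $u\ge0$,
\[
\int_{-u}^{Z-u}h(v)e^{-i\lambda v}\,dv=\mathbf 1_{[0,Z]}(u)+O\big(e^{-\delta u}+e^{-\delta|Z-u|}\big).
\]
The error term, integrated against $|\phi(u)|$ over $u\le Y$, gives $O(\sqrt Y)$ by the Cauchy--Schwarz inequality. For $u>Y$ we have $u-Z\ge\ep u$, so this range gives $O_\ep(1)$ by \eqref{L2}. Thus
\[
\int_0^Z\phi(u)e^{-i\lambda u}\,du=\int_0^Z\Pi(y)\,dy+O_\ep(\sqrt Y).
\]
The left side is $O(Y)$. Hence $\Pi$ is constant and the pole is simple. Also $\int_Z^Y|\phi|\le\sqrt{\ep A}\,Y$. Letting $Y\to\infty$ in $\mathcal Y$ and then $\ep\to0$, we find that $\frac1Y\int_0^Y\phi(u)e^{-i\lambda u}du\to r(\lambda)$ along $\mathcal Y$. So for each fixed $T$, as $Y\to\infty$ in $\mathcal Y$,
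\[
0\le\frac1Y\int_0^Y\Big|\phi(y)-\sum_{|\lambda|\le T}r(\lambda)e^{i\lambda y}\Big|^2dy\le A-\sum_{|\lambda|\le T}|r(\lambda)|^2+o(1).
\]
Therefore $\sum|r(\lambda)|^2\le A$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
If the sum in \eqref{parseval} is infinite, then \eqref{parseval} follows from Proposition \ref{lower}, and $\phi$ is not $B^2$-almost periodic because $\|\phi\|_{B^2}=\infty$.

Suppose that the sum is finite. For $T>0$ with $\pm T\notin\Lambda$, put
\[
P_T(y)=\sum_{|\lambda|\le T}r(\lambda)e^{i\lambda y},\qquad F_T(w)=\sum_{|\lambda|\le T}\frac{r(\lambda)}{w-i\lambda}.
\]
With $\sigma=1/Y$, Plancherel's theorem and \eqref{L2} give
\[
\frac1Y\int_0^Y|\phi-P_T|^2dy\le e^2\sigma\int_0^\infty|\phi-P_T|^2e^{-2\sigma y}dy=\frac{e^2\sigma}{2\pi}\int_\R|(F-F_T)(\sigma+it)|^2dt .
\]
For fixed $T$, the function $F-F_T$ is holomorphic in the rectangle $|\sigma|\le\delta$, $|t|\le T$, and $\int_{|t|>T}|F_T(\sigma+it)|^2dt$ stays bounded as $\sigma\to0^+$. Hence
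\[
\|\phi-P_T\|_{B^2}^2\ll\limsup_{\sigma\to0^+}\ \sigma\int_{|t|>T}|F(\sigma+it)|^2dt,
\]
with an absolute implied constant. By Proposition \ref{key} this tends to $0$ as $T\to\infty$. So $\phi$ is $B^2$-almost periodic and has a limiting distribution. Since $P_T$ has mean square $\sum_{|\lambda|\le T}|r(\lambda)|^2$, the triangle inequality gives \eqref{parseval}.
\end{proof}

Theorem \ref{sizes} needs two lemmas. The first is a form of Gallagher's lemma \cite[Lemma 1]{G}. We shall apply it at the scale $1/Y$ rather than at unit scale.

\begin{lemma}\label{gal}
For $Y>0$ and any finite sum,
\[
\frac1Y\int_0^Y\Big|\sum_nr_ne^{i\lambda_ny}\Big|^2dy\le7\sum_{|\lambda_m-\lambda_n|\le1/Y}|r_mr_n| .
\]
\end{lemma}

\begin{proof}
The kernel $\kappa(u)=(2\sin(u/2)/u)^2$ is at least $0.9$ on $[0,1]$, and $\int_\R\kappa(u)e^{i\xi u}du=2\pi\max(0,1-|\xi|)$. Insert the weight $\kappa(y/Y)/0.9$, extend the integral to $\R$, and expand the square.
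\end{proof}

For the converse we use the random phase method of Paley and Zygmund. Their inequality shows that a non-zero real random variable $Z$ with $\mathbb EZ^4\le3(\mathbb EZ^2)^2$ satisfies
\begin{equation}\label{PZ}
\mathbb P\big(Z^2\ge\tfrac12\mathbb EZ^2\big)\ge\tfrac1{12}.
\end{equation}
Given $T$ and $Y$, let $C_j$ be the set of $n$ with $T<\lambda_n\le e^Y$ and $j\le Y\lambda_n<j+1$. Put
\[
A_j=\sum_{n\in C_j}a_n,\qquad V(T,Y)=\sum_{j\ge0}A_j^2 .
\]

\begin{lemma}\label{phases}
Let $g$ be a real measurable function on $(Y/2,Y]$. There are numbers $r_n$ with $|r_n|=a_n$ such that
\[
\Big|g(y)+\Re\sum_{T<\lambda_n\le e^Y}r_ne^{i\lambda_ny}\Big|\ge\tfrac13V(T,Y)^{1/2}
\]
on a proportion at least $1/24$ of $(Y/2,Y]$.
\end{lemma}

\begin{proof}
We may assume that $V=V(T,Y)>0$. Take $r_n=a_ne^{i\theta_j}$ for $n\in C_j$, with the $\theta_j$ independent and uniform on $[0,2\pi]$. Fix $y\in(Y/2,Y]$ and let $z_j=\sum_{n\in C_j}a_ne^{i\lambda_ny}$. The angles $\lambda_ny$ with $n\in C_j$ lie in an interval of length $1$, so $|z_j|\ge A_j\cos\frac12$. The variable $Z=\sum_j\Re(e^{i\theta_j}z_j)$ is symmetric. It satisfies $\mathbb EZ^2=\frac12\sum|z_j|^2\ge\frac29V$ and $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. By \eqref{PZ}, each of the events $\pm Z\ge\frac13\sqrt V$ has probability at least $1/24$, and one of them implies $|g(y)+Z|\ge\frac13\sqrt V$. Now average over $y$ and apply Fubini's theorem.
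\end{proof}

\begin{proof}[Proof of Theorem \ref{sizes}]
Let $\Delta(T)=\limsup_{Y\to\infty}\Delta(T,Y)$. This is non-increasing in $T$; call its limit $\Delta\in[0,\infty]$.

Assume (a), and let $P_T(y)=c+\Re\sum_{\lambda_n\le T}r_ne^{i\lambda_ny}$ with $T$ large. By \eqref{explicit}, \eqref{error}, and Lemma \ref{gal},
\[
\int_{Y/2}^Y|\phi-P_T|^2dy\le(14\Delta(T)+o(1))Y
\]
as $Y\to\infty$ through powers of $2$. Summing over these intervals gives $\|\phi-P_T\|_{B^2}^2\le56\Delta(T)$, which proves (b). We already know that (b) implies (c).

Now suppose that (a) fails, so that $\Delta>0$. If $Y/2<Y^*\le Y$, then
\[
\Delta(T,Y^*)\le\sum_{|j-j'|\le2}A_jA_{j'}\le5V(T,Y).
\]
So for every $v<\Delta/5$ and every $T$, there are arbitrarily large powers of two $Y$ with $V(T,Y)>v$.

We shall choose $T_1<e^{Y_1}<T_2<e^{Y_2}<\cdots$, with each $Y_k$ a power of $2$. Let $c=0$, and let $r_n=0$ unless $\lambda_n$ lies in one of the blocks $(T_k,e^{Y_k}]$. Let $g_k(y)$ be the real part of $\sum r_ne^{i\lambda_ny}$ taken over the first $k$ blocks, with $g_0=0$. The coefficients in the $k$th block are those given by Lemma \ref{phases} for $g=g_{k-1}$. Finally, define $\phi$ to be $0$ on $[0,1]$, and define it elsewhere by requiring that $\E(y,e^Y)=0$ on $(Y/2,Y]$ for $Y=2,4,8,\dots$. Then \eqref{error} holds, and $\phi=g_k$ on $(Y_k/2,Y_k]$. If $\phi$ had a limiting distribution $\nu$, then for every bounded continuous $f$ the average of $f(\phi)$ over $(Y/2,Y]$ would tend to $\int f\,d\nu$. We arrange that this is impossible.

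If $\Delta=\infty$, choose $Y_k$ with $V(T_k,Y_k)>9k^2$. Then $|\phi|\ge k$ on a proportion at least $1/24$ of $(Y_k/2,Y_k]$. It would follow that $\int\min(1,|x|/H)\,d\nu(x)\ge1/24$ for every $H>0$, which is false for large $H$.

If $\Delta<\infty$, then the sum $S(T)=\sum_{\lambda_m=\lambda_n>T}a_ma_n$, being at most $\Delta(T)$, is finite for large $T$. Hence it tends to $0$. Fix $0<v<\min(1,\Delta/5)$, and choose $T_1$ with $S(T_1)<v/216$. Choose $Y_k$ with $V(T_k,Y_k)>v$. Then the average of $\min(1,\phi^2)$ over $(Y_k/2,Y_k]$ is at least $v/216$. On the other hand, the mean value of $g_k^2$ is at most $S(T_1)/2<v/432$. So there is a power of two $Y_k'>Y_k$ for which the average of $g_k^2$ over $(Y_k'/2,Y_k']$ is less than $v/432$. Take $T_{k+1}>e^{Y_k'}$, so that $\phi=g_k$ on this interval too. The averages of $\min(1,\phi^2)$ therefore do not converge. In both cases (c) fails.
\end{proof}

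\begin{proof}[Proof of Corollary \ref{criteria}]
Take $a_n=|r_n|$ and $T>e$. In $\Delta(T,Y)$ we have $1/Y\le1/\log\lambda_n$. Since $2a_ma_n\le a_m^2+a_n^2$, it follows that $\Delta(T,Y)$ is at most the part $\lambda_n>T$ of the series in (a). For $Y\ge1$ it is also at most three times the part $k\ge T-1$ of the series in (b). Finally, (c) implies (a). In each case Theorem \ref{sizes} applies.
\end{proof}

\section{Applications of the main theorems}

We require the following standard bounds.

\begin{lemma}\label{bounds}
Let $L(s)$ be $\zeta(s)$ or a Dirichlet $L$-function, and assume that it has no zeros in $\Re s>1/2$. Let $\ep>0$, $\Re s\ge\ep$, and $|t|\ge1$, where $t=\Im s$. Then
\[
L(s)\ll_\ep|t|^{\max(0,1/2-\Re s)+\ep}.
\]
If also $|\Re s-1/2|\ge\ep$, then $1/L(s)\ll_\ep|t|^\ep$.
\end{lemma}

\begin{proof}
For $\Re s\ge1/2+\ep$ see \cite[\S14.2]{T} and \cite[Theorem 5.19]{IK}. The remaining ranges follow from the functional equation and the Phragm\'en--Lindel\"of principle. For an imprimitive character, the extra Euler factors are $\asymp_\ep1$.
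\end{proof}

\subsection{Proof of Corollary \ref{others}}
For a character $\chi$ modulo $q$, put $\phi_\chi(y)=e^{-y/2}\sum_{n\le e^y}\mu(n)\chi(n)$. By orthogonality, the components of $\vec E_3$ and the functions $\phi_\chi$ are linear combinations of one another. So in (iii) it is enough to treat each $\phi_\chi$.

If $(c_n)$ is bounded and $s=w+\kappa$, then for $\Re s>1$
\[
\int_0^\infty e^{(\alpha-\kappa)y}\Big(\sum_{n\le e^y}\frac{c_n}{n^\alpha}\Big)e^{-wy}\,dy=\frac1{s-\alpha}\sum_{n=1}^\infty\frac{c_n}{n^s}.
\]
Take $\kappa=1/2$ for $E_1$, $E_2$, and $\phi_\chi$, and take $\kappa=1/(2k)$ for $E_4$. Let $F$ be the Laplace transform of the function in question, and let $R$ be that of the subtracted main term, if any. Then $R$ is rational and vanishes at infinity, and in the four cases $F+R$ equals
\begin{equation}\label{transforms}
\frac1{(s-\alpha)\zeta(s)},\qquad\frac{\zeta(2s)}{(s-\alpha)\zeta(s)},\qquad\frac1{sL(s,\chi)},\qquad\frac{\zeta(s)}{s\zeta(ks)} .
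\end{equation}

Suppose first that the $B^2$-seminorm is finite. Then $F$ is holomorphic for $\sigma>0$. In the first three cases this gives the relevant Riemann hypothesis at once, since $\zeta(2s)\ne0$ for $\Re s>1/2$. In the fourth case, suppose that RH is false, and let $\rho$ have the least positive ordinate among the zeros with real part greater than $1/2$. Then $\zeta(\rho/k)\ne0$, for otherwise $1-\bar\rho/k$ would be such a zero with a smaller ordinate. So $F$ has a pole at $s=\rho/k$, where $\sigma>0$. This is a contradiction.

We may therefore assume the relevant Riemann hypothesis, and we check Definition \ref{recip}. In the first three cases take $\beta=3/4$ and $\delta\le1/8$. For $E_1$ and $E_2$ with $\alpha<1/2$, require also that $\delta<1/2-\alpha$. In the fourth case take $\delta=1/(8k)$ and $\beta=1/2+1/(4k)$. The subtraction of $R$ removes the pole at $s=\alpha$ when $\alpha>1/2$, and the pole at $s=1$ in the fourth case. This gives (i).

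Conditions (ii) and (iii) follow from \eqref{transforms} and Lemma \ref{bounds}. For $E_2$ we use that $\Re(2s)\ge3/4$ when $\sigma\ge-\delta$, so that $\zeta(2s)^{\pm1}\ll|t|^\ep$. For $E_4$ we use that $\zeta(s)\ll|t|^{1/2-3/(8k)+\ep}$ when $\sigma\ge-\delta$, and that $\Re s\le5/16$ when $|\sigma|\le\delta$, so that $1/\zeta(s)\ll|t|^\ep$ there.

In the first two cases $F$ has at most a simple pole at $w=0$; for $E_2$ with $\alpha=1/2$ the double pole is removed by $R$. All the other poles correspond to the zeros on the critical line and have the same orders. At a simple zero the residues are
\[
\frac1{(\rho-\alpha)\zeta'(\rho)},\qquad\frac{\zeta(2\rho)}{(\rho-\alpha)\zeta'(\rho)},\qquad\frac1{\rho_\chi L'(\rho_\chi,\chi)},\qquad\frac{\zeta(\rho/k)}{\rho\zeta'(\rho)} .
\]
Since $|\rho-\alpha|\asymp|\rho|$, Theorem \ref{main} completes the proof.\qed

\subsection{Proof of Corollary \ref{mertens}}
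Let $\phi(y)=e^{-y/2}M(e^y)$, which is $E_1$ with $\alpha=0$. Its transform is $F(w)=1/(s\zeta(s))$, where $s=w+1/2$. The integral in \eqref{limit} equals $\int_0^Y\phi^2dy$ with $Y=\log X$. On RH we have seen that $\phi$ is of reciprocal type, and \eqref{limit} is then \eqref{parseval}.

If RH is false, we argue as in \cite{P}. Let $\rho_0$ be a zero with $\Re\rho_0>1/2$, and put
\[
W(w)=\frac{s(s-1)\zeta(s)}{(s-\rho_0)(s+1)^4}.
\]
This is holomorphic and $O((1+|w|)^{-2})$ for $\sigma\ge-1/4$. So it is the Laplace transform of a function $h$ on $[0,\infty)$ with $h(y)\ll e^{-y/4}$. The transform of the convolution of $\phi$ and $h$ is $(s-1)(s-\rho_0)^{-1}(s+1)^{-4}$. Hence
\[
\int_0^Y\phi(u)h(Y-u)\,du=c_1e^{(\rho_0-1/2)Y}+O(1),\qquad c_1\ne0 .
\]
By the Cauchy--Schwarz inequality, $\int_0^Y\phi^2dy$ grows exponentially. This completes the proof of \eqref{limit}. The equivalence of (a), (b), and (c), and the existence of the limiting distribution, follow from Corollary \ref{others}(i).

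The Cauchy--Schwarz inequality shows that (a) implies (d). Assume (d) and linear independence. By partial integration there is an $A$ with $\sigma\int_0^\infty|\phi(y)|e^{-\sigma y}dy\le A$ for $0<\sigma\le1$. Thus $F$ is holomorphic for $\sigma>0$, and $|F(w)|\le A/\sigma$ for $0<\sigma\le1$. So RH is true and the zeros are simple. For every real $\xi$ we have $\sigma F(\sigma+i\xi)\to r(\xi)$ as $\sigma\to0^+$, where we put $r(\xi)=0$ unless $\xi$ is the ordinate of a zero.

Let $\gamma_1,\dots,\gamma_N$ be the first $N$ positive ordinates. Put $S=(\sum_{j\le N}|r(\gamma_j)|^2)^{1/2}$ and $c_j=\overline{r(\gamma_j)}/S$, and form the Riesz product
\[
P(y)=\prod_{j\le N}\big(1+i\,\Re(c_je^{-i\gamma_jy})\big).
\]
Then $|P(y)|^2\le\prod_j(1+|c_j|^2)\le e$. The frequencies of $P$ are the numbers $\sum_j\epsilon_j\gamma_j$ with $\epsilon_j\in\{0,\pm1\}$. By linear independence, such a number is an ordinate only when exactly one $\epsilon_j$ is non-zero. As $r(-\gamma_j)=\overline{r(\gamma_j)}$, we get
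\[
\lim_{\sigma\to0^+}\sigma\int_0^\infty\phi(y)P(y)e^{-\sigma y}dy=i\sum_{j\le N}\Re\big(c_jr(\gamma_j)\big)=iS .
\]
Hence $S\le A\sqrt e$ for every $N$, and (b) holds.\qed

\section{Construction of the examples}

\begin{proof}[Proof of Proposition \ref{examples}(a)]
Choose positive integers $K_k$ with $\sqrt{K_k}\ge k^2(1+K_1+\dots+K_{k-1})$. Let $U_0=1$. Choose integers $T_k\ge3$ inductively, and put $N_k=\lfloor\log T_k\rfloor$ and $U_k=5^{K_k}T_k$. We take $T_k$ so large that
\[
T_k\ge2^kK_kU_{k-1}\qquad\text{and}\qquad K_k\,\omega(x)\le2^{-k}N_k\quad(T_k\le x\le U_k).
\]
This is possible since $\omega(x)=o(\log x)$. Define $\phi=\sum_{k\ge1}f_k$, where
\[
f_k(y)=\frac{\sin(y/U_k)}{kN_k}\sum_{j=1}^{K_k}\sum_{n=1}^{N_k}\cos\big((4^jT_k+nU_k^{-2})y\big).
\]
The exponents $4^jT_k+nU_k^{-2}\pm U_k^{-1}$ of $f_k$ are distinct and lie in $(T_k,U_k)$. They form $K_k$ clusters of $2N_k$ exponents, one within distance $1$ of each $4^jT_k$. Their coefficients have modulus $1/(2kN_k)$. So \eqref{count} holds, and $\sum|r_n|^2\omega(\lambda_n)\le\sum_k2^{-k}$. Moreover $|f_k(y)|\le K_k\min(1,y/U_k)$, whence
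\begin{equation}\label{tail}
\sum_{i>k}|f_i(y)|\le2^{1-k}\qquad(0\le y\le2U_k).
\end{equation}

Let $U_{k-1}<e^Y\le U_k$ and $0\le y\le Y$. The exponents of $f_k$ which exceed $e^Y$ make up some whole clusters, each contributing at most $Y/U_k$, and part of at most one cluster, contributing at most $1/k$. With \eqref{tail} this gives
\[
|\E(y,e^Y)|\le\frac{K_k\log U_k}{U_k}+\frac1k+2^{1-k}.
\]
The right side tends to $0$, so \eqref{errorANS} holds.

For $U_k\le y\le2U_k$ we have $\sin(y/U_k)>4/5$. By \eqref{tail} and the choice of $K_k$, in this range
\[
\phi(y)=\frac{\sin(y/U_k)}{k}\sum_{j=1}^{K_k}\cos(4^jT_ky)+O\big(\sqrt{K_k}/k^2\big).
\]
Over a period, the lacunary sum has second moment $K_k/2$ and fourth moment at most $3K_k^2/4$. This is because a relation $\pm4^a\pm4^b\pm4^c\pm4^d=0$ holds only if its terms cancel in pairs. By \eqref{PZ}, for large $k$ we have $|\phi(y)|\gg\sqrt{K_k}/k\ge k$ on a proportion $\gg1$ of $[U_k,2U_k]$. So $\phi$ has no limiting distribution.

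Finally, for $\xi,U\ge1$ and $|\sigma|\ge\ep$, the Laplace transform of $\sin(y/U)\cos(\xi y)$ continues to
\[
\frac1{2U}\sum_\pm\frac1{(w\pm i\xi)^2+U^{-2}}\ll_\ep\frac{\xi}{U(1+|w|)}.
\]
Hence that of $f_k$ is $O_\ep((4/5)^{K_k}(1+|w|)^{-1})$. The sum over $k$ converges locally uniformly away from the poles, and (i) and (ii) of Definition \ref{recip} follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{examples}(b)]
For $k\ge0$ and $2^k\le|n|<2^{k+1}$, put $h_n=2^{-k/2-2}$. Define
\[
\phi(y)=2\sum_{k\ge0}\frac{\sin(h_{2^k}y)}{h_{2^k}}\sum_{2^k\le n<2^{k+1}}\frac{\sin ny}{n}.
\]
By partial summation the inner sum is $O(\min(1,2^{-k}/|\sin(y/2)|))$. So the absolute value of the $k$th term has integral $O((k+1)2^{-k/2})$ over every interval of length $2\pi$. It follows that $\phi$ is $B^1$-almost periodic, and that its Laplace transform is
\[
F(w)=\sum_{n\ne0}\frac1{in\big((w-in)^2+h_n^2\big)}.
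\]
The poles $i(n\pm h_n)$ are simple, with residues of modulus $1/(2|n|h_n)\asymp|n|^{-1/2}$. Thus $\sum|r(\lambda)|^2=\infty$. Treating $|n|<|w|/2$ and $|n|\ge|w|/2$ separately, we find that $F(w)\ll_\ep(1+|w|)^{-1}$ for $|\sigma|\ge\ep$.

It remains to check (iii), which we do with $\delta=1$ and $R=0$. Let $m$ be an integer nearest to $t$, and put $z=w-im$. As $|t|\to\infty$ we have, uniformly for $|\sigma|\le1$,
\[
imF(w)=\frac1{z^2+h_m^2}+\sum_{j\ne0}\frac1{(z-ij)^2}+o(1).
\]
Indeed, the terms with $|n|<|m|/2$ contribute $O(\log|m|/|m|)$, and dominated convergence applies to the other terms $n=m+j$. The sum over $j$ is bounded. So if $|z|$ is less than a small fixed constant, the first term dominates. For the remaining $z$, the right side equals $\pi^2/\sinh^2(\pi z)+o(1)$, which is bounded away from zero. Hence $|F(w)|\gg1/|t|$ for large $|t|$, as required.
\end{proof}

\begin{thebibliography}{99}

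\bibitem{ANS} A. Akbary, N. Ng, and M. Shahabi, \emph{Limiting distributions of the classical error terms of prime number theory}, Q. J. Math. \textbf{65} (2014), 743--780; arXiv:1306.1657.

\bibitem{BFM} H. M. Bui, A. Florea, and M. B. Milinovich, \emph{Negative discrete moments of the derivative of the Riemann zeta-function}, arXiv:2310.03949.

\bibitem{CW} C. Cuny and M. Weber, \emph{Pointwise convergence of almost periodic Fourier series and associated series of dilates}, Pacific J. Math. \textbf{292} (2018), 81--101.

\bibitem{G} P. X. Gallagher, \emph{A large sieve density estimate near $\sigma=1$}, Invent. Math. \textbf{11} (1970), 329--339.

\bibitem{Hu} P. Humphries, \emph{The distribution of weighted sums of the Liouville function and P\'olya's conjecture}, J. Number Theory \textbf{133} (2013), 545--582.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, 2004.

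\bibitem{Me} X. Meng, \emph{The distribution of $k$-free numbers and the derivative of the Riemann zeta-function}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 293--317.

\bibitem{N1} N. Ng, \emph{The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389.

\bibitem{N2} N. Ng, \emph{Prime number error terms}, arXiv:2505.11295.

\bibitem{P} J. Pintz, \emph{Oscillatory properties of $M(x)=\sum_{n\le x}\mu(n)$, I}, Acta Arith. \textbf{42} (1982), 49--55.

\bibitem{RS} M. Rubinstein and P. Sarnak, \emph{Chebyshev's bias}, Experiment. Math. \textbf{3} (1994), 173--197.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford Univ. Press, 1986.

\bibitem{To} H. Tornehave, \emph{On the Fourier series of Stepanov almost periodic functions}, Math. Scand. \textbf{2} (1954), 236--241.

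\bibitem{Wiener} N. Wiener, \emph{On the representation of functions by trigonometrical integrals}, Math. Z. \textbf{24} (1926), 575--616.

\bibitem{Wi} A. Wintner, \emph{On the asymptotic distribution of the remainder term of the prime-number theorem}, Amer. J. Math. \textbf{57} (1935), 534--538.

\end{thebibliography}

\end{document}
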